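\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}

\newenvironment{proof}[1][Proof]
      {\medskip\noindent{\bf #1.}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\title{Unavoidable patterns and degree sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mathcal F_k$ consist of the $2$-edge-colorings of $K_{2k}$ in which the edges of some color make up one or two disjoint copies of $K_k$. Fox and Sudakov proved that a $2$-edge-coloring of $K_n$ with density at least $\epsilon$ in both colors contains a member of $\mathcal F_k$ once $n\ge(16/\epsilon)^{2k+1}$. We replace their hypothesis by a weaker one and determine the exact threshold. Call $\sum_v (d(v)/n)^k$ the weight of a color, where $d(v)$ is the degree of $v$ in that color. For $k\ge3$ and $n\geq 2^{Ck^2}$, a member of $\mathcal F_k$ appears whenever both colors have weight at least $R(k)-1$, where $R(k)$ is the Ramsey number, and no smaller constant will do. For $r$ colors and every $n$, we show that weight $r^{O(rk)}$ in each color forces the corresponding patterns. This is tight apart from the constant in the exponent.
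\end{abstract}

\section{Introduction}

Ramsey's theorem states that every red-blue coloring of the edges of a large complete graph has a monochromatic clique of order $k$. The number of vertices needed is the {\it Ramsey number} $R(k)$. We will use the classical estimates $2^{k/2}<R(k)<4^k$ for $k\geq3$, due to Erd\H{o}s \cite{Er47} and Erd\H{o}s and Szekeres \cite{ErSz}.

Bollob\'as asked what else must appear when both colors are well represented. Let $\mathcal F_k$ consist of the $2$-edge-colorings of $K_{2k}$ in which the edges of some color make up one or two disjoint copies of $K_k$. Let $n(k,\epsilon)$ be the least integer such that, for all $n\geq n(k,\epsilon)$, every $2$-edge-coloring of $K_n$ with at least $\epsilon\binom n2$ edges of each color contains a member of $\mathcal F_k$. Cutler and Mont\'agh \cite{CuMo} confirmed the conjecture of Bollob\'as that this number exists, with the bound $4^{k/\epsilon}$. Fox and Sudakov \cite{FoSu} showed that
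$$\epsilon^{-(k-1)/2}<n(k,\epsilon)\le(16/\epsilon)^{2k+1}.$$
For fixed $k\ge3$, Gir\~ao and Narayanan \cite{GiNa} improved the upper bound to $C(k)\epsilon^{-k}$. Their exponent is optimal if the K\H{o}v\'ari--S\'os--Tur\'an bound \cite{KST} on the Tur\'an number of $K_{k,k}$ has the right order, which is a well known conjecture.

In this paper we show that a weaker assumption is enough, and that under this assumption the problem has an exact answer. In an edge-coloring of $K_n$, define the {\it weight} of a color to be
$$\sum_v\left(\frac{d(v)}{n}\right)^k,$$
where $d(v)$ is the degree of $v$ in that color. This is the expected number of common neighbors, in that color, of $k$ independent random vertices. It is essentially the quantity counted in \cite{KST}, and sums of powers of degrees in $H$-free graphs were studied in \cite{CaYu,FuKu}. By convexity, a color with at least $\epsilon\binom n2$ edges has weight at least
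\begin{equation}\label{density}
n\epsilon^k(1-1/n)^k\ge(n-k)\epsilon^k.
\end{equation}
There is no converse, since a color with only $O_k(n)$ edges can have weight greater than $R(k)$.

\begin{theorem}\label{exact}
There is an absolute constant $C$ such that, if $k\ge3$ and $n\ge2^{Ck^2}$, then every $2$-edge-coloring of $K_n$ in which both colors have weight at least $R(k)-1$ contains a member of $\mathcal F_k$.
\end{theorem}

\noindent The constant $R(k)-1$ cannot be replaced by any smaller real number, however large $n$ is (see Proposition \ref{sharp}). For smaller $n$ we have the following estimate.

\begin{theorem}\label{uniform}
There is an absolute constant $C$ such that, for all $k\ge2$ and all $n$, every $2$-edge-coloring of $K_n$ in which both colors have weight greater than
$$(R(k)-1)\exp\big(Ck\,n^{-1/(6k)}\big)$$
contains a member of $\mathcal F_k$.
\end{theorem}

\noindent Thus, as $k\to\infty$, the threshold is $(1+o(1))R(k)$ already for $n\ge k^{7k}$, and it is $R(k)^{1+o(1)}$ whenever $n^{1/k}\to\infty$. By (\ref{density}), Theorem \ref{uniform} contains the theorem of Gir\~ao and Narayanan and, up to the value of the constant $16$, that of Fox and Sudakov.

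We also treat any number of colors. A {\it $k$-pattern} in an $r$-edge-coloring is a collection of disjoint monochromatic cliques of order $k$, called {\it parts}, such that the edges between any two parts all have the same color. It is {\it colorful} if it uses all $r$ colors. For $r=2$, containing a colorful $k$-pattern is the same as containing a member of $\mathcal F_k$, because some two of the parts must already span both colors.

Bowen, Lamaison and M\"uyesser \cite{BLM} proved that density $\epsilon$ in each color forces a colorful $k$-pattern when $n\ge\epsilon^{-c(r)k}$. Their proof gives a constant $c(r)$ that is superexponential in $r$. Gir\~ao and Hancock \cite{GiHa} proved that $n\ge C(r,k)\epsilon^{-k}$ suffices, as conjectured by Bowen, Hansberg, Montejano and M\"uyesser \cite{BHMM}.

\begin{theorem}\label{multi}
For all $r,k\ge2$ and all $n$, every $r$-edge-coloring of $K_n$ in which each color has weight at least $r^{90rk}$ contains a colorful $k$-pattern.
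\end{theorem}

\noindent For all $r\geq2$ and $k\ge3$, this is tight apart from the constant $90$ (see Proposition \ref{multisharp}). By (\ref{density}), density $\epsilon$ in each color is enough as soon as $n\ge r^{90rk}\epsilon^{-k}+k$, which strengthens the results of both \cite{BLM} and \cite{GiHa}.

All three theorems rest on one lemma. For a vertex, set or sequence $A$, write $N_i(A)$ for its common neighborhood in color $i$. For vertex sets $X,Y$, let $\mathcal Z_i(X,Y)$ be the set of pairs $({\bf x},{\bf y})\in X^k\times Y^k$ such that every $x_ay_b$ is an edge of color $i$. Entries may repeat within ${\bf x}$ or within ${\bf y}$. The size of this set is
$$Z_i(X,Y)=\sum_{{\bf x}\in X^k}|N_i({\bf x})\cap Y|^k=\sum_{{\bf y}\in Y^k}|N_i({\bf y})\cap X|^k.$$

\begin{lemma}\label{sparse}
Let $r,k\ge2$. If an $r$-edge-coloring of a complete graph has no colorful $k$-pattern, then there is a color $i$ such that $Z_i(S,S)<r^{90rk^2}|S|^k$ for every nonempty vertex set $S$.
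\end{lemma}

The average of $|N_i({\bf x})\cap S|$ over ${\bf x}\in S^k$ equals $\sum_{v\in S}(|N_i(v)\cap S|/|S|)^k$. So, by convexity, the color in Lemma \ref{sparse} satisfies
\begin{equation}\label{local}
\sum_{v\in S}|N_i(v)\cap S|^k<r^{90rk}|S|^k
\end{equation}
for every nonempty $S$. Taking $S$ to be the whole vertex set gives Theorem \ref{multi}.

In Section \ref{sec2} we deduce Theorems \ref{exact} and \ref{uniform} from Lemma \ref{sparse} and show that they are sharp. Section \ref{sec3}, whose proof of Lemma \ref{sparse} does not use Section \ref{sec2}, deals with $r$ colors. We finish with a version for complete bipartite graphs and with the questions that we leave open. Absolute constants are not optimized. We write $x_+=\max(x,0)$.

\section{Proofs of Theorems \ref{exact} and \ref{uniform}}\label{sec2}

Let $k\ge2$, and fix a $2$-edge-coloring of $K_n$, on vertex set $V$, with no member of $\mathcal F_k$. Let red be the color supplied by Lemma \ref{sparse}, and write $N(\cdot)$ for red neighborhoods. Put
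$$m=R(k)-1,\qquad D=2^{180},\qquad p_v=|N(v)|/n,\qquad w=\sum_vp_v^k.$$
Our aim is to bound $w$. By (\ref{local}), every vertex set $S$ satisfies
\begin{equation}\label{local2}
\sum_{v\in S}|N(v)\cap S|^k\le D^k|S|^k.
\end{equation}
In particular, the average red degree inside $S$ is at most $D|S|^{1-1/k}$.

We will repeatedly use the fact that {\it a blue clique of order $k$ has at most $m$ common red neighbors}. Indeed, among $m+1$ of them there would be a monochromatic clique of order $k$, and the two cliques would form a member of $\mathcal F_k$.

The first lemma says that large sets contain many blue cliques. It is a version of the standard count of cliques in locally dense graphs (see \cite{KNRS}). Let $f_j(S)$ be the number of sequences of $j$ distinct vertices of $S$ that form a blue clique.

\begin{lemma}\label{blue}
Let $0<\theta\le1/2$ and $s=(2D/\theta)^k$. For every vertex set $S$ and every $j\ge1$,
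$$f_j(S)\ge(1-\theta)^{\binom j2}\,(|S|-2^js)_+^j.$$
\end{lemma}
\begin{proof}
We use induction on $j$. The claim is clear if $j=1$ or $|S|<s$. Otherwise the average blue degree inside $S$ is at least
$$|S|-1-D|S|^{1-1/k}\ge|S|\big(1-2D|S|^{-1/k}\big)\ge(1-\theta)|S|.$$
Apply the induction hypothesis to the blue neighborhood in $S$ of each vertex of $S$. Since $x\mapsto(x-2^{j-1}s)_+^{j-1}$ is convex and nondecreasing, we obtain
$$f_j(S)\ge|S|(1-\theta)^{\binom{j-1}2}\big((1-\theta)|S|-2^{j-1}s\big)_+^{j-1}\ge|S|(1-\theta)^{\binom j2}(|S|-2^js)_+^{j-1}.$$
This implies the claim.
\end{proof}

Taking $\theta=1/2$, we see that every set of more than $L=(8D)^k$ vertices contains a blue clique of order $k$.

Let $\xi$ be the number of common red neighbors of $k$ vertices chosen independently and uniformly from $V$, so that $\mathbb E[\xi]=w$. We know that $\xi\le m$ when these vertices form a blue clique. The next lemma, a counting form of dependent random choice, shows that the other outcomes do not raise the low moments of $\xi$ much above those of the constant $m$.

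\begin{lemma}\label{moments}
Suppose that $\theta=2Dn^{-1/(6k)}$ is at most $1/2$. Then $\mathbb E[\xi^t]\le m^te^{\theta k^2}$ for every integer $t$ with $1\le t\le2k/3$.
\end{lemma}
\begin{proof}
Count the pairs $({\bf x},{\bf y})\in V^k\times V^t$ for which every $x_ay_b$ is a red edge. Counting all such pairs, and then only those in which ${\bf x}$ is a blue clique of order $k$, gives
$$\sum_{{\bf y}\in V^t}|N({\bf y})|^k=n^k\,\mathbb E[\xi^t]\qquad\mbox{and}\qquad\sum_{{\bf y}\in V^t}f_k(N({\bf y}))\le n^km^t.$$
For our value of $\theta$, Lemma \ref{blue} has $s=n^{1/6}$. As $(1-\theta)^{-1}\le e^{2\theta}$, that lemma yields
$$\sum_{{\bf y}\in V^t}\big(|N({\bf y})|-2^ks\big)_+^k\le e^{\theta k(k-1)}n^km^t.$$
By the triangle inequality for the $\ell_k$-norm,
$$\mathbb E[\xi^t]^{1/k}\le e^{\theta(k-1)}m^{t/k}+2^ks\,n^{t/k-1}.$$
The last term is at most $2^kn^{-1/6}\le\theta^k\le\theta$. Since $m\ge1$, the right side is at most $m^{t/k}e^{\theta(k-1)}(1+\theta)\le m^{t/k}e^{\theta k}$.
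\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Let $\theta=2Dn^{-1/(6k)}$. If $\theta\le1/2$, apply Lemma \ref{moments} with $t=\lceil k/2\rceil\le2k/3$ to get $w\le\mathbb E[\xi^t]^{1/t}\le me^{2\theta k}$. If $\theta>1/2$, then (\ref{local2}) gives $w\le D^k\le me^{2\theta k\ln D}$. In both cases $w\le m\exp(Ckn^{-1/(6k)})$ with $C=4D\ln D$.
\end{proof}

For the exact result we use the second moment. If $w\geq m$ and $n$ is large, then Lemma \ref{moments} shows that $\xi$ is nearly constant. The following inequality, valid in every graph, shows that almost all the weight must then come from vertices of nearly full degree.

\begin{lemma}\label{variance}
We have ${\rm Var}(\xi)\ge\sum_vp_v^k(1-p_v)^2$.
\end{lemma}
\begin{proof}
For $u,v\in V$, let $p_{uv}=|N(u)\cap N(v)|/n$, so that $p_{vv}=p_v$. Then ${\rm Var}(\xi)=\sum_{u,v}\big(p_{uv}^k-(p_up_v)^k\big)$. Write each summand as
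$$p_{uv}^k-(p_up_v)^k=k(p_up_v)^{k-1}(p_{uv}-p_up_v)+\Delta_{uv}.$$
Convexity of $x^k$ gives $\Delta_{uv}\ge0$. Moreover,
$$\sum_{u,v}(p_up_v)^{k-1}(p_{uv}-p_up_v)\ge0,$$
since this sum is the variance of $\sum_{v\in N(x)}p_v^{k-1}$ for a uniformly random vertex $x$. Therefore
$${\rm Var}(\xi)\ge\sum_v\Delta_{vv}=\sum_vp_v^k\big(1-p_v^k-kp_v^{k-1}(1-p_v)\big).$$
The expression in parentheses is the probability of at least two failures in $k$ independent trials with success probability $p_v$. It is at least $(1-p_v)^2$, the probability that the first two trials fail.
\end{proof}

With these lemmas in hand, we can prove the main theorem.

\begin{proof}[Proof of Theorem \ref{exact}]
Let $k\ge3$ and $n\ge2^{Ck^2}$, and suppose for a contradiction that $w\ge m$. Recall that $L=(8D)^k$ and note that $m<4^k\le L$. Put $\theta=2Dn^{-1/(6k)}$ and $\gamma=(2^{k+3}Lm)^{-1}$. Since $\theta\le2D\,2^{-Ck/6}$ and $1/\gamma\le2^{O(k)}$, for a sufficiently large absolute constant $C$ we have
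$$2\theta k^2m^2\le\gamma^3\qquad\mbox{and}\qquad n>2(4L)^k.$$

We first find $m$ vertices of nearly full red degree. As $k\ge3$, Lemma \ref{moments} applies with $t=2$, and so
$${\rm Var}(\xi)\le m^2(e^{\theta k^2}-1)\le2\theta k^2m^2\le\gamma^3.$$
By Lemma \ref{variance}, the vertices with $p_v<1-\gamma$ contribute at most $\gamma<1$ to $w$. Each of the other vertices contributes at most $1$, so there are at least $m$ of them.

Let $S$ be a set of exactly $m$ vertices with $p_v\ge1-\gamma$. Put $U=N(S)$, $W=V\setminus U$ and $b=|W|$. Note that $S\subset W$. Every vertex of $W$ lies outside $N(v)$ for some $v\in S$, and hence
$$1\le b\le\sum_{v\in S}(1-p_v)n\le m\gamma n.$$
In particular,
\begin{equation}\label{inside}
\sum_{v\in S}p_v^k\le\sum_{v\in S}p_v\le m-\frac bn.
\end{equation}

It remains to show that the vertices outside $S$ contribute less than $b/n$. If $v\notin S$, then a blue clique of order $k$ in $N(v)\cap U$ would have the $m+1$ vertices of $S\cup\{v\}$ as common red neighbors. Thus
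\begin{equation}\label{few}
|N(v)\cap U|\le L\qquad\mbox{for every }v\notin S.
\end{equation}
For $v\notin S$, let $a_v=|N(v)\cap(W\setminus S)|$. Then $|N(v)|\le a_v+m+L\le a_v+2L$. Applying (\ref{local2}) to $W\setminus S$ gives
$$\sum_{v\in W\setminus S}a_v^k\le D^kb^k\le Lb^k.$$
By (\ref{few}), there are at most $Lb$ red edges between $W\setminus S$ and $U$. Since $a_v\le b$, this gives $\sum_{v\in U}a_v^k\le Lb^k$. Altogether,
$$\sum_{v\notin S}p_v^k\le\frac{2^k}{n^k}\Big(2Lb^k+n(2L)^k\Big)\le2^{k+1}Lm\gamma\,\frac bn+\frac{(4L)^k}{n^2}<\frac b{4n}+\frac1{2n}<\frac bn,$$
where the second inequality uses $b/n\le m\gamma<1$ and $k\ge3$. Adding this to (\ref{inside}) gives $w<m$, a contradiction.
\end{proof}

The proof suggests the extremal coloring, which we now describe.

\begin{proposition}\label{sharp}
Let $k\ge2$, $m=R(k)-1$ and $n\ge4km$. There is a $2$-edge-coloring of $K_n$ with no member of $\mathcal F_k$ in which both colors have weight at least $m(1-km/n)$.
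\end{proposition}
\begin{proof}
Split the vertices into a set $S$ of size $m$ and a set $U$ of size $n-m$. Color $S$ with no monochromatic $K_k$, color the edges inside $U$ blue, and color the edges between $S$ and $U$ red. The red weight is at least $m(1-m/n)^k\ge m(1-km/n)$. The blue weight is at least $(n-m)(1-(m+1)/n)^k\ge(n-m)/2\ge m$.

Suppose that $A$ and $B$ are the two parts of a member of $\mathcal F_k$. If they are joined in blue, then $A\cup B$ lies inside $S$ or inside $U$. Neither is possible, since $S$ has no monochromatic $K_k$ and $U$ has no red edge. If they are joined in red, then one of them, say $A$, is blue. This forces $A\subset U$ and then $B\subset S$, which is again impossible.
\end{proof}

\section{Proof of Theorem \ref{multi}}\label{sec3}

As explained in the introduction, it is enough to prove Lemma \ref{sparse}. Put $q=r+1$ and $M=q^{6rk}$. Since $q^5\le r^8$, we have $q^{53}\le r^{90}$. We may therefore assume that for every color $i$ there is a nonempty set $V_i$ with
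\begin{equation}\label{start}
Z_i(V_i,V_i)\ge q^{53rk^2}|V_i|^k,
\end{equation}
and we must find a colorful $k$-pattern.

Call a pair $(X,Y)$ of subsets of $V_i$ {\it large in color $i$} if $Z_i(X,Y)\ge q^{13rk^2}|V_i|^k$. We will deal with the colors one at a time, choosing two cliques for each, while keeping a large pair for every color still to come. The first lemma is a form of dependent random choice, the method also used in \cite{FoSu,GiNa,BLM}.

\begin{lemma}\label{rich}
If $(X,Y)$ is large in color $i$, then there is a set $S\subset X$ of size $M$ such that $|N_i(A)\cap Y|\ge M$ for every $k$-subset $A$ of $S$.
\end{lemma}
\begin{proof}
Call a $k$-subset $A$ of $X$ bad if $|N_i(A)\cap Y|<M$. For ${\bf y}\in Y^k$, let $\beta({\bf y})$ be the number of bad subsets of $N_i({\bf y})\cap X$. Each bad set is counted for fewer than $M^k$ sequences ${\bf y}$, so
$$M^k\sum_{{\bf y}\in Y^k}(1+\beta({\bf y}))\le2M^{2k}|V_i|^k\le Z_i(X,Y)=\sum_{{\bf y}\in Y^k}|N_i({\bf y})\cap X|^k.$$
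Hence for some ${\bf y}$ the set $W=N_i({\bf y})\cap X$ satisfies $|W|^k\ge M^k(1+\beta({\bf y}))$. In particular $|W|\geq M$. The expected number of bad sets in a random $M$-subset of $W$ is at most $\beta({\bf y})(M/|W|)^k<1$, so some $M$-subset contains none.
\end{proof}

Next we show that passing to suitable neighborhoods of a single vertex costs little.

\begin{lemma}\label{split}
If $(X,Y)$ is large in color $i$, then for every vertex $v$ there are colors $a,b$ such that
$$Z_i\big(X\cap N_a(v),\,Y\cap N_b(v)\big)\ge q^{-2k}Z_i(X,Y).$$
\end{lemma}
\begin{proof}
Partition the vertices into the $q$ classes $\{v\},N_1(v),\ldots,N_r(v)$. For each ${\bf y}\in Y^k$, convexity gives
$$|N_i({\bf y})\cap X|^k\le q^{k-1}\sum_P|N_i({\bf y})\cap X\cap P|^k,$$
where $P$ runs over the classes. Summing over ${\bf y}$, we find a class $P$ with $Z_i(X\cap P,Y)\ge q^{-k}Z_i(X,Y)$. The same argument on the other side gives a class $P'$ with
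$$Z_i(X\cap P,Y\cap P')\ge q^{-2k}Z_i(X,Y)>|V_i|^k.$$
The last inequality shows that neither $P$ nor $P'$ is $\{v\}$.
\end{proof}

We now extend this from one vertex to a monochromatic clique, and from one pair to several pairs at once. The exponents $h_j$ allow us to protect some pairs more than others.

\begin{lemma}\label{step}
Let $J$ be a set of colors. For $j\in J$, let $(X_j,Y_j)$ be large in color $j$ and let $h_j$ be a positive integer, where $\sum_{j\in J}h_j\le2r$. Then in any set $S$ of at least $M$ vertices there is a monochromatic clique $A$ of order $k$, together with colors $a_j,b_j$ for $j\in J$, such that
$$\prod_{j\in J}\left(\frac{Z_j\big(X_j\cap N_{a_j}(A),\,Y_j\cap N_{b_j}(A)\big)}{Z_j(X_j,Y_j)}\right)^{h_j}\ge q^{-5rk^2}.$$
\end{lemma}
\begin{proof}
Apply Lemma \ref{split} to each $v\in S$ and each $j\in J$. There is a set $S'\subset S$ of at least $M/r^{2r}$ vertices which all receive the same list of colors $(a_j,b_j)_{j\in J}$.

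For each $j\in J$, take $h_j$ uniformly random elements of $\mathcal Z_j(X_j,Y_j)$, making all choices independently. Let $T$ be the set of $v\in S'$ such that, for every $j$, all $h_j$ samples lie in $\mathcal Z_j(X_j\cap N_{a_j}(v),Y_j\cap N_{b_j}(v))$. Each $v\in S'$ lies in $T$ with probability at least $p=q^{-4rk}$. For a $k$-set $A\subset S'$, the product in the statement equals ${\bf Pr}(A\subset T)$.

Put $Q=q^{rk}$. By the Erd\H{o}s--Szekeres bound $r^{rk}$ on the $r$-color Ramsey number, any $Q$ vertices contain a monochromatic $K_k$. By the averaging argument of Erd\H{o}s \cite{Er62}, any $s\ge Q$ vertices then contain at least $\binom sk/\binom Qk\ge(s/Q)^k$ of them. So, whatever its size, $T$ contains at least $(|T|/Q)^k-1$ of them. We also have $p|S'|/Q\ge q^{rk}/r^{2r}\ge2$. By convexity, summing over the monochromatic cliques $A\subset S'$ of order $k$,
$$\sum_A{\bf Pr}(A\subset T)\ge\left(\frac{p|S'|}Q\right)^k-1\ge\frac12\left(\frac{p|S'|}Q\right)^k.$$
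The sum has at most $|S'|^k/2$ terms, so one of them is at least $(p/Q)^k=q^{-5rk^2}$.
\end{proof}

We will apply Lemma \ref{step} a total of $2r$ times. If we always took $h_j=1$, the whole loss might fall on the same pair each time, and we would only get a bound of the form $r^{O(r^2k)}$. To spread the loss, we choose the exponents using a scalar version of the barrier potential of Batson, Spielman and Srivastava \cite{BSS}; see also \cite{ALO}. For $\lambda\in\mathbb R^r$, define
$$\Psi(\lambda)=\min_{u>\max_j\lambda_j}\left(u+\frac4r\sum_{j=1}^r\frac1{u-\lambda_j}\right).$$
Observe that $\Psi(0)=4$ and $\Psi(\lambda)>\max_j\lambda_j$.

\begin{lemma}\label{barrier}
For every $\lambda\in\mathbb R^r$ there are positive integers $h_1,\ldots,h_r$ with sum at most $2r$ such that $\Psi(\lambda+\ell)\le\Psi(\lambda)+2/r$ for all $\ell\in[0,\infty)^r$ with $\sum_jh_j\ell_j\le1$.
\end{lemma}
\begin{proof}
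Let $u$ attain the minimum in $\Psi(\lambda)$ and put $g_j=u-\lambda_j$. The derivative in $u$ vanishes, so $\sum_j4/g_j^2=r$. Let $h_j=\lceil4/g_j^2\rceil$; then $\sum_jh_j\le2r$. If $\ell$ is as in the statement, then $\ell_j\le h_j^{-1}\le h_j^{-1/2}\le g_j/2$, and hence
$$\frac1{g_j-\ell_j}-\frac1{g_j}\le\frac{2\ell_j}{g_j^2}\le\frac{h_j\ell_j}2.$$
Using the same $u$ in the definition of $\Psi(\lambda+\ell)$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sparse}]
Start with $X_j=Y_j=V_j$ for every color $j$. These sets will shrink, and at each moment we define $\lambda\in\mathbb R^r$ by
$$Z_j(X_j,Y_j)=q^{-5rk^2\lambda_j}Z_j(V_j,V_j).$$
Initially $\lambda=0$. By (\ref{start}), all the pairs are large as long as $\Psi(\lambda)\le8$.

Given a color $i$ and a set $S$ of at least $M$ vertices, a {\it move} consists of the following. Take $h_1,\ldots,h_r$ from Lemma \ref{barrier} for the current $\lambda$, and apply Lemma \ref{step} to $S$ with $J=\{i+1,\ldots,r\}$ to obtain a clique $A\subset S$. For each $j>i$, replace $X_j$ and $Y_j$ by $X_j\cap N_{a_j}(A)$ and $Y_j\cap N_{b_j}(A)$. This increases $\lambda$ by a nonnegative vector $\ell$ with $\sum_jh_j\ell_j\le1$, so it increases $\Psi(\lambda)$ by at most $2/r$. Thus $\Psi(\lambda)\le8$ throughout any sequence of $2r$ moves.

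For $i=1,\ldots,r$ in turn, apply Lemma \ref{rich} to $(X_i,Y_i)$ to obtain a set $S\subset X_i$. Make a move with $i$ and $S$, and call the resulting clique $A_i$. Then make a move with $i$ and the set $N_i(A_i)\cap Y_i$, which has at least $M$ vertices, and call the resulting clique $B_i$.

The cliques $A_i$ and $B_i$ are disjoint and are joined in color $i$. For $j>i$, each of $A_j\subset X_j$ and $B_j\subset Y_j$ lies in a monochromatic common neighborhood of $A_i$, and also in one of $B_i$. So $A_1,B_1,\ldots,A_r,B_r$ are the parts of a colorful $k$-pattern.
\end{proof}

A random construction shows that the exponent in Theorem \ref{multi} has the right order.

\begin{proposition}\label{multisharp}
For $r\ge2$, $k\ge3$ and all sufficiently large $n$, there is an $r$-edge-coloring of $K_n$ with no colorful $k$-pattern in which each color has weight at least $r^{rk/30}$.
\end{proposition}
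\begin{proof}
For $r=2$ this follows from Proposition \ref{sharp} and $R(k)>2^{k/2}$. Let $r\ge3$, and put $a=\lfloor r/2\rfloor\ge r/3$, $b=r-a\ge\sqrt r$ and $x=b^{2ak/9}\ge r^{rk/27}$.

Take disjoint sets $S_1,\ldots,S_a$ of size $\lceil x\rceil$, and let $U$ be the set of remaining vertices. Give color $i$ to all edges between $S_i$ and $U$. Divide the edges inside $U$ as evenly as possible among the other $b$ colors. Color the edges inside $S_1\cup\dots\cup S_a$ independently and uniformly at random with these $b$ colors. As $n\to\infty$, the weight of each of the first $a$ colors tends to $\lceil x\rceil$, and by (\ref{density}) the other weights tend to infinity.

For $i\le a$, color $i$ forms a bipartite graph with classes $S_i$ and $U$. Since $k\ge3$, a colorful $k$-pattern must use this color between two parts, and so it has a part $A_i\subset S_i$. Given $k$-sets $A_i\subset S_i$ for $i\le a$, the probability that they form a $k$-pattern is $b^{\binom{a+1}2-\binom{ak}2}$. This is at most $x^{-ak}$, because
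$$\frac1{ak}\left(\binom{ak}2-\binom{a+1}2\right)=\frac{ak}2-\frac12-\frac{a+1}{2k}\ge\frac{ak}2-\frac{ak}6-\frac{ak}9=\frac{2ak}9.$$
Each $S_i$ has at most $2x^k/k!<x^k$ subsets of size $k$. Hence some outcome has no such sets $A_1,\ldots,A_a$, and therefore no colorful $k$-pattern.
\end{proof}

\section{Concluding Remarks}

Lemma \ref{sparse} needs only that each color contain many homomorphic copies of $K_{k,k}$, which is weaker still than having large weight. For two colors, the threshold in terms of copies of $K_{k,k}$ can also be determined asymptotically.

\begin{proposition}
Fix $k\ge2$. Every $2$-edge-coloring of $K_n$ with no member of $\mathcal F_k$ has a color with at most $\left(\binom{R(k)-1}k+o(1)\right)\binom nk$ copies of $K_{k,k}$, and the constant is best possible.
\end{proposition}
\begin{proof}
The coloring in Proposition \ref{sharp} attains the constant. For the upper bound, we use the notation of Section \ref{sec2}. At most $\binom mk\binom nk$ red copies have a side that is a blue clique.

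Now consider the red copies in which neither of the sides $A,B$ is a blue clique. By the bound on average degree following (\ref{local2}), the proportion of $k$-subsets of a set $S$ that are not blue cliques is at most $k^2D|S|^{-1/k}$. Fix $s\geq k$. Taking $S=N(B)$ and using Lemma \ref{sparse}, we see that at most $k^2Ds^{-1/k}D^{k^2}n^k$ of these copies have $|N(B)|\ge s$. Taking $S=V$, we see that at most $k^2Dn^{-1/k}n^ks^k$ of them have $|N(B)|<s$. Letting $n$ and then $s$ tend to infinity completes the proof.
\end{proof}

We were not able to remove the assumption on $n$ from Theorem \ref{exact}. Our variance argument needs $k^2n^{-1/(6k)}$ to be exponentially small in $k$.

\begin{question}
Does the conclusion of Theorem \ref{exact} hold for all $n$?
\end{question}

By (\ref{density}), a positive answer would give $n(k,\epsilon)\le\lceil(R(k)-1)\epsilon^{-k}\rceil+k$ for all $k\geq3$ and all $\epsilon$.

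Finally, our results do not determine $n(k,\epsilon)$ itself, because the coloring in Proposition \ref{sharp} has very uneven degrees. As observed in \cite{GiNa}, for $k\geq3$ one obtains a coloring with no member of $\mathcal F_k$ by letting the red edges form any bipartite $K_{k,k}$-free graph. Lowering the exponent $k$ of $1/\epsilon$ would therefore improve the exponent in the K\H{o}v\'ari--S\'os--Tur\'an theorem.

\begin{thebibliography}{99}

\bibitem{ALO} Z. Allen-Zhu, Z. Liao and L. Orecchia, Spectral sparsification and regret minimization beyond matrix multiplicative updates, {\it Proc. 47th ACM STOC} (2015), 237--245.

\bibitem{BSS} J. Batson, D. Spielman and N. Srivastava, Twice-Ramanujan sparsifiers, {\it SIAM J. Comput.} {\bf 41} (2012), 1704--1721.

\bibitem{BHMM} M. Bowen, A. Hansberg, A. Montejano and A. M\"uyesser, Colored unavoidable patterns and balanceable graphs, arXiv:1912.06302.

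\bibitem{BLM} M. Bowen, A. Lamaison and A. M\"uyesser, Finding unavoidable colorful patterns in multicolored graphs, {\it Electron. J. Combin.} {\bf 27} (2020); arXiv:1807.02780.

\bibitem{CaYu} Y. Caro and R. Yuster, A Tur\'an type problem concerning the powers of the degrees of a graph, {\it Electron. J. Combin.} {\bf 7} (2000), R47.

\bibitem{CuMo} J. Cutler and B. Mont\'agh, Unavoidable subgraphs of colored graphs, {\it Discrete Math.} {\bf 308} (2008), 4396--4413.

\bibitem{Er47} P. Erd\H{o}s, Some remarks on the theory of graphs, {\it Bull. Amer. Math. Soc.} {\bf 53} (1947), 292--294.

\bibitem{Er62} P. Erd\H{o}s, On the number of complete subgraphs contained in certain graphs, {\it Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} {\bf 7} (1962), 459--464.

\bibitem{ErSz} P. Erd\H{o}s and G. Szekeres, A combinatorial problem in geometry, {\it Compositio Math.} {\bf 2} (1935), 463--470.

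\bibitem{FoSu} J. Fox and B. Sudakov, Unavoidable patterns, {\it J. Combin. Theory Ser. A} {\bf 115} (2008), 1561--1569.

\bibitem{FuKu} Z. F\"uredi and A. K\"undgen, Moments of graphs in monotone families, {\it J. Graph Theory} {\bf 51} (2006), 37--48.

\bibitem{GiHa} A. Gir\~ao and R. Hancock, Two Ramsey problems in blowups of graphs, arXiv:2205.12826.

\bibitem{GiNa} A. Gir\~ao and B. Narayanan, Tur\'an theorems for unavoidable patterns, arXiv:1907.00964.

\bibitem{KNRS} Y. Kohayakawa, B. Nagle, V. R\"odl and M. Schacht, Weak hypergraph regularity and linear hypergraphs, {\it J. Combin. Theory Ser. B} {\bf 100} (2010), 151--160.

\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an, On a problem of K. Zarankiewicz, {\it Colloq. Math.} {\bf 3} (1954), 50--57.

\end{thebibliography}

\end{document}
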